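\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\whp}{\textit{whp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Mean}[1]{\mathbb{E}\left[#1\right]}

\title{Rainbow Connectivity at the Connectivity Threshold:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rainbow connectivity $rc(G)$ is the least number of colors in an edge coloring of $G$ under which every two vertices are joined by a path with no repeated color. Frieze and Tsourakakis proved that, at the connectivity threshold, $rc(G(n,p))$ is with high probability asymptotic to $\max\{Z_1,\log n/\log\log n\}$, where $Z_1$ counts the vertices of degree one. We give a short, self-contained proof. An Euler circuit supplies the coloring of almost all edges, and a double count replaces the trees and the branching process of the original argument. The proof also gives the exact value $rc=Z_1$ when $Z_1\ge(1+\eps)\log n/\log\log n$.
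\end{abstract}

\section{Introduction}

Rainbow connectivity is a strengthening of ordinary connectivity due to Chartrand, Johns, McKeon and Zhang \cite{CJMZ}. Call a walk in an edge colored graph \emph{rainbow} if no color occurs twice along it. For a connected graph $G$, let $rc(G)$ be the least number of colors in an edge coloring under which every two vertices are joined by a rainbow path. Since a walk contains a path with the same ends, it is enough to find rainbow walks.

The study of this parameter in random graphs began with Caro et al.\ \cite{Caro}, who found the threshold for $rc(G(n,p))\le 2$. Heckel and Riordan \cite{HR} refined this to a hitting time result, and He and Liang \cite{HL} treated any fixed number of colors. For random regular graphs of fixed degree $r\ge3$, the work of Dudek, Frieze and Tsourakakis \cite{DFT} and of Molloy \cite{Molloy} gives $rc=O(\log n)$. Kam\v{c}ev, Krivelevich and Sudakov \cite{KKS} found a simple proof for $r\ge5$. Their method bounds $rc(G)$ using the sum of the diameters of two spanning subgraphs, so it loses at least a factor of two against the diameter of $G$.

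Our subject is the theorem of Frieze and Tsourakakis \cite{FT} on $G(n,p)$ at the connectivity threshold, which is the main theorem of Chapter~3 of Tsourakakis's thesis \cite{Thesis}. We know of no proof other than theirs. Bradshaw and Mohar \cite{BM} determined very precisely how many colors a uniformly random coloring needs when $p=c\log n/n$ with $c>1$ fixed, but that range excludes the threshold.

Logarithms are natural, and an event holds \emph{with high probability} (\whp) if its probability tends to $1$ as $n\to\infty$. We write $a\sim b$ for $a/b\to1$, and set
\[
L=\frac{\log n}{\log\log n}.
\]
We prove the theorem in the following slightly stronger form.

\begin{theorem}\label{main}
Let $G=G(n,p)$, where $p=(\log n+\omega)/n$, $\omega\to\infty$ and $\omega=o(\log n)$, and let $Z_1$ count the vertices of degree one in $G$. For every fixed $0<\eps<1$, \whp\ $G$ is connected and
\[
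\max\{Z_1,(1-\eps)L\}\ \le\ rc(G)\ \le\ \max\{Z_1,(1+\eps)L\}.
\]
In particular, \whp\ $rc(G)\sim\max\{Z_1,L\}$.
\end{theorem}

The last assertion, which is the statement in \cite{FT,Thesis}, follows by letting $\eps$ tend to $0$ sufficiently slowly.

Section~\ref{sketch} outlines the argument and the origin of its ingredients. Section~\ref{proof} contains the proof, which uses no result from the cited papers. Section~\ref{concl} records a consequence.

\section{Sketch of approach}\label{sketch}

The proof in \cite{FT,Thesis} colors the edges at random. For each pair of vertices of large degree it builds two isomorphic trees, grows further disjoint trees from all their leaves, and links these in pairs. It then analyzes a branching process, with Chernoff bounds, to show that one of the resulting paths is rainbow. We avoid these steps by choosing the coloring differently.

\begin{enumerate}
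\item Hold back a few random edges and set aside the vertices of small degree. Color what remains so that \emph{every vertex meets every color}.
\item A rainbow walk can now be extended by any color it has not yet used. Since small sets span few edges, it follows deterministically that any $(1/2+o(1))L$ colors suffice to reach somewhat more than $n^{1/2}$ vertices from any starting point.
\item Do this from two vertices, with disjoint sets of colors. Either the two reached sets meet, or a held-back edge of one further color joins them.
\item Attach the vertices of small degree. This forbids at most two colors in the rest of the walk.
\end{enumerate}

The lower bound, the treatment of vertices of small degree and the idea of meeting in the middle come from \cite{FT}. Sharing out edges along an Euler circuit is classical, and was applied to rainbow connectivity in \cite{KKS}. The count in step~2 adapts an argument of Jiang, Methuku and Yepremyan \cite[Section~2]{JMY} for properly colored expanders. They also use disjoint sets of colors for the two halves of a walk. Sets reachable by rainbow paths with restricted colors appear in \cite{BM} as well, and holding back edges is the standard device of sprinkling. Our contribution is the observation that, with the coloring of step~1, this count gives the sharp constant.

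\section{Proof of Theorem~\ref{main}}\label{proof}

Throughout, $n$ is sufficiently large. We begin with the lower bound, assuming that $G$ is connected; the proof of the upper bound will show that it is, \whp. A path between two vertices of degree one uses both of their edges, so these edges need different colors and $rc(G)\ge Z_1$. Also, the expected number of paths of length at most $(1-\eps)L$ between two fixed vertices is at most
\[
\sum_{1\le j\le(1-\eps)L}n^{j-1}p^j\le\frac Ln\,(2\log n)^{(1-\eps)L}=n^{-\eps+o(1)}.
\]
So \whp\ there is no such path, and then $rc(G)\ge(1-\eps)L$.

For the upper bound, put
\[
k=\left\lfloor\frac{(1+\eps)L}{2}\right\rfloor-2,\qquad q=2k+3\le(1+\eps)L,\qquad m=\left\lceil n^{1/2}\log^2n\right\rceil .
\]
Since $\log k\sim\log\log n$, we have
\begin{equation}\label{factorial}
\frac{k!}{4^k}\ge\left(\frac{k}{4e}\right)^k=n^{(1+\eps)/2+o(1)}\ge m.
\end{equation}

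We generate $G$ in two rounds. Define $p_0$ by $1-p=(1-p_0)(1-1/n)$, so that $p_0\le p$ and $np_0\sim\log n$. First take $H=G(n,p_0)$. Then add each missing edge independently with probability $1/n$. Call a vertex \emph{small} if its degree \emph{in $H$} is at most $2q$, and \emph{large} otherwise.

\begin{lemma}\label{small}
Whp, $G$ has no isolated vertex, and no two small vertices are within distance two in $G$.
\end{lemma}

\begin{proof}
The expected number of isolated vertices is $n(1-p)^{n-1}\le e^{-\omega+p}=o(1)$.

Let $D$ be binomial with parameters $n-3$ and $p_0$. Since $q=o(\log n)$, Markov's inequality gives
\[
\Prob{D\le2q}\le4^{2q}\,\Mean{4^{-D}}=4^{2q}\left(1-\tfrac34p_0\right)^{n-3}=n^{-3/4+o(1)}.
\]
Fix a path $P$ of length one or two in the complete graph, and a set $W$ of $n-3$ vertices not on $P$. If both ends of $P$ are small, then each has at most $2q$ $H$-neighbors in $W$. These two events and the event $P\subseteq G$ depend on disjoint sets of pairs, so they are independent. Hence the expected number of such paths in $G$ with two small ends is at most
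\[
(n^2p+n^3p^2)\,n^{-3/2+o(1)}=o(1).\qedhere
\]
\end{proof}

Write $e[S]$ for the number of edges of $H$ inside a vertex set $S$.

\begin{lemma}\label{sparse}
Whp, $e[S]\le2|S|$ for every set $S$ of at most $2m$ vertices.
\end{lemma}

\begin{proof}
Since $mnp^2=n^{-1/2+o(1)}$, the probability of failure is at most
\[
\sum_{s=1}^{2m}\binom ns\binom{\binom s2}{2s}p^{2s}
\le\sum_{s=1}^{2m}\left(\frac{en}{s}\left(\frac{esp}{4}\right)^2\right)^s
\le\sum_{s\ge1}\left(3mnp^2\right)^s=o(1).\qedhere
\]
\end{proof}

Let $K$ be the subgraph of $H$ induced by the large vertices. Call $H$ \emph{typical} if it satisfies the conclusion of Lemma~\ref{sparse} and every vertex of $K$ has degree at least $2q$ in $K$. By Lemma~\ref{small}, \whp\ no vertex has two small neighbors. Thus $H$ is typical \whp.

The next lemma is the main step, and it is deterministic.

\begin{lemma}\label{grow}
If $H$ is typical, then the edges of $K$ can be colored from $[q]=\{1,\dots,q\}$ with the following property. For every large vertex $u$ and every set $A\subseteq[q]$ of $k$ colors, at least $m$ vertices can be reached from $u$ by rainbow walks in $K$ with colors in $A$.
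\end{lemma}

\begin{proof}
Join an auxiliary vertex to all vertices of odd degree in $K$, orient each component along an Euler circuit, and delete the auxiliary vertex. A vertex of degree $d$ in $K$ now has at least $\lfloor d/2\rfloor\ge q$ outgoing edges. Let each vertex color its outgoing edges, using each of the $q$ colors at least once. Then forget the orientation. Every vertex of $K$ meets every color.

Fix $u$ and $A$. Let $S_i$ be the set of vertices reached from $u$ by rainbow walks in $K$ of length at most $i$ with colors in $A$. Thus $\{u\}=S_0\subseteq S_1\subseteq\dots\subseteq S_k$. Suppose that $|S_k|<m$.

Let $0\le i<k$ and $v\in S_i$, and choose a walk witnessing that $v\in S_i$. It misses at least $k-i$ colors of $A$. Each of these appears on an edge at $v$, and that edge extends the walk. So $v$ is incident with at least $k-i$ edges inside $S_{i+1}$. Summing over $v\in S_i$ counts each edge at most twice, whence
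\[
(k-i)\,|S_i|\ \le\ 2\,e[S_{i+1}]\ \le\ 4\,|S_{i+1}|.
\]
Multiplying these inequalities and using \eqref{factorial} gives $|S_k|\ge k!/4^k\ge m$, a contradiction.
\end{proof}

Now we use the second round.

\begin{lemma}\label{join}
Whp, the subgraph of $G$ induced by the large vertices has an edge coloring from $[q]$ with the following property. For all large vertices $u,v$ and every set $F$ of at most two colors, this subgraph contains a rainbow walk from $u$ to $v$ that uses no color in $F$.
\end{lemma}

\begin{proof}
Condition on a typical $H$ and fix a coloring of $K$ as in Lemma~\ref{grow}. Give each second-round edge between large vertices an independent, uniformly random color from $[q]$.

It suffices to treat sets $F\subseteq[q]$ of size exactly two. Fix $u,v,F$, and partition $[q]\setminus F$ into two $k$-sets $A,B$ and a single color $c$. By Lemma~\ref{grow}, we can choose a set $X$ of $m$ vertices reached from $u$ by rainbow walks in $K$ with colors in $A$, and a set $Y$ of $m$ vertices reached likewise from $v$ with colors in $B$. These choices depend only on $H$.

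If $X$ and $Y$ meet, we concatenate two of these walks. If they are disjoint, we need only an edge of color $c$ between them. Since $e[X\cup Y]\le4m$, at least $m^2-4m$ of the pairs between $X$ and $Y$ are not edges of $H$. Each of these independently becomes an edge of color $c$ with probability $1/(nq)$. The probability that none does is at most
\[
\exp\left(-\frac{m^2-4m}{nq}\right)\le\exp\left(-\log^3n\right).
\]
A union bound over the at most $n^2q^2$ choices of $u,v,F$ finishes the proof.
\end{proof}

It remains to attach the small vertices. Assume the conclusions of Lemmas~\ref{small} and~\ref{join}, and take the coloring of Lemma~\ref{join}. Each uncolored edge of $G$ has exactly one small end, and each small vertex has at least one edge. The vertices of degree one in $G$ are small; give their edges the distinct colors $1,\dots,Z_1$. At every other small vertex, give one edge color $1$ and the remaining edges color $2$. Altogether we use at most $\max\{Z_1,q\}$ colors.

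Let $x,y$ be distinct vertices. At each of $x,y$ that is small, choose an incident edge, in such a way that the two colors differ if both are small. This is possible: if both have degree one in $G$ their edges have different colors, and otherwise one of them has two colors to choose from. Let $F$ be the set of chosen colors. Let $u=x$ if $x$ is large, and otherwise let $u$ be the other end of the edge chosen at $x$. Define $v$ from $y$ in the same way. Then $u$ and $v$ are large, so Lemma~\ref{join} gives a rainbow walk between them that avoids $F$. Adding the chosen edges gives a rainbow walk from $x$ to $y$.

Hence $G$ is connected and $rc(G)\le\max\{Z_1,q\}\le\max\{Z_1,(1+\eps)L\}$. This proves Theorem~\ref{main}.\qed

\section{Conclusion}\label{concl}

The concluding chapter of \cite{Thesis} conjectures that \whp\ $rc(G)=\max\{Z_1,\operatorname{diam}(G)\}$. Theorem~\ref{main} confirms this when $\omega\to\infty$ and $\omega\le\log\log\log n-\delta$ for some fixed $\delta>0$. Indeed, in this range
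\[
\mu=\Mean{Z_1}=n(n-1)p(1-p)^{n-2}\sim e^{-\omega}\log n\ge e^{\delta}L,
\]
and
\[
\Mean{Z_1(Z_1-1)}=n(n-1)\left(p(1-p)^{2n-4}+(n-2)^2p^2(1-p)^{2n-5}\right)\sim\mu^2 .
\]
By Chebyshev's inequality, \whp\ $Z_1\sim\mu$. Choosing $\eps$ with $1+\eps<e^{\delta}$, we obtain $\operatorname{diam}(G)\le rc(G)=Z_1$ \whp. Our argument does not decide this exact conjecture for larger $\omega$.

\end{document}
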